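\documentclass[onecolumn,a4paper,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}

\title{Constant-Weight Codes at Every Large Length:\\ When the Johnson-Type Bound Is Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare optimal $q$-ary constant-weight codes with the nested Johnson-type bound, for fixed alphabet, weight $w$ and distance, and for all large lengths $n$. The comparison depends on the remainders discarded in rounding the bound. The bound is attained unless some nonzero remainder is followed by a zero one and is either small or the last nonzero remainder. When the bound has order $n^t$, the error is always $O(n^{t-2})$, and this exponent is best possible. For distances $2w-2$ and $2w-3$ we find the exact size at every large length. This proves the constant-weight part of a conjecture of Chee, Gao, Kiah, Ling, Zhang and Zhang.
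\end{abstract}

\section{Introduction}

Wilson's existence theorem for block designs \cite{Wilson75} shows that binary codes of weight $w$ and distance $2w-2$ meet the Johnson bound at all large lengths that satisfy the divisibility conditions. Chee, Gao, Kiah, Ling, Zhang and Zhang \cite{Chee} carried this over to $q$-ary codes of distance $2w-2$ and $2w-3$, using decompositions of edge-colored digraphs \cite{LW}. They conjectured that at the remaining lengths the bound is missed by at most a constant.

Later work has dealt with smaller distances. In the binary case Keevash \cite{K1}, and then Glock, K\"uhn, Lo and Osthus \cite{GKLO}, proved the existence of Steiner systems. For $q\ge3$ the Johnson-type bound is tight up to a factor $1-o(1)$, by Liu and Shangguan \cite{LS} for odd distances and by Bennett \cite{Bennett} for even ones. The closest earlier result is that of Wang, Li and Shi \cite{WLS}: for odd distances the bound is attained at all large lengths that satisfy the divisibility conditions.

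These conditions say that no rounding occurs in the bound, and most lengths violate them. We therefore ask what happens at an arbitrary large length, for distances of both parities. We give a criterion for equality in terms of the remainders, together with upper and lower estimates for the error. It decides whether equality holds for all lengths when $d\ge 2w-5$, and otherwise for all but a proportion of lengths that tends to zero as the weight grows. Constant-composition and multiply constant-weight codes, which are also studied in \cite{Chee}, are not considered here.

\section{Preliminary}

Write $[n]=\{1,\dots,n\}$ and $g=q-1$. A \emph{point} is a pair $(x,a)\in[n]\times[g]$, with \emph{position} $x$ and \emph{value} $a$. We identify a $q$-ary vector of weight $i$ with a set of $i$ points in distinct positions, and call it an \emph{$i$-word}. Its \emph{support} is its set of positions, and $W_i$ is the set of all $i$-words. Two $w$-words $u,v$ are at Hamming distance
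\begin{equation}\label{dist}
2w-|\supp u\cap\supp v|-|u\cap v|.
\end{equation}
Throughout, $n$ is sufficiently large. Implied constants may depend on $q$ and $w$, except that those in $O_t(\cdot)$ depend only on $t$.

\subsection{Constant-Weight Codes and the Johnson-Type Bound}

A CWC$(n,d,w)_q$ is a set of $w$-words with pairwise distances at least $d$, and $A_q(n,d,w)$ is the largest size of such a code. Fix $q\ge2$ and $3\le d\le 2w-2$, and put $t=w+1-\lceil d/2\rceil$. Then $2\le t<w$, and $d$ is $2w-2t+1$ or $2w-2t+2$. Let
\[
\lambda_i=g(n-i)\quad(0\le i\le t-2),\qquad
\lambda_{t-1}=\begin{cases}g(n-t+1),&d\text{ odd},\\ n-t+1,&d\text{ even}.\end{cases}
\]
Starting from $J_t=1$, define integers $J_i$ and \emph{remainders} $r_i$ for $i=t-1,\dots,0$ by
\begin{equation}\label{rem}
\lambda_iJ_{i+1}=(w-i)J_i+r_i,
\end{equation}
with $0\le r_i<w-i$. Put $J=J_0$. This is the nested Johnson-type bound (see \cite{Svan,Chee}).

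\begin{lemma}\label{johnson}
In a CWC$(n,d,w)_q$, each $i$-word with $i<t$ lies in at most $J_i$ codewords. In particular, $A_q(n,d,w)\le J$.
\end{lemma}

\begin{proof}
By \eqref{dist}, two codewords through the same $(t-1)$-word have no further common point. If $d$ is even, they have no further common position. This gives the case $i=t-1$. For smaller $i$, count the pairs formed by a codeword through the given word and a further point of that codeword.
\end{proof}

Call $m\le t-2$ a \emph{descent} if $r_m>0$ and $r_{m+1}=0$. Its \emph{end} is the least $s>m$ with $r_s>0$. If there is no such $s$, we set $s=t$ and call the descent \emph{terminal}. Our main result is the following.

\begin{theorem}\label{main}
For every $t\ge2$ there is a constant $C_t$, independent of $q$ and $w$, with the following property. Call a descent $m$ \emph{critical} if it is terminal or $r_m<C_t$. For fixed $q,d,w$ and all sufficiently large $n$:
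\begin{enumerate}[{\rm(i)}]
\item If there is no critical descent, then $A_q(n,d,w)=J$.
\item If $m$ is the largest critical descent, then $A_q(n,d,w)=J-O(n^m)$.
\item If a descent $m$ with end $s$ is terminal or has $r_m<s-m$, then $A_q(n,d,w)<J$ and
\[
J-A_q(n,d,w)\ge g^m\binom nm\Big/\binom wm-O(n^{m-1}).
\]
\end{enumerate}
\end{theorem}

Thus $A_q(n,d,w)=J-O(n^{t-2})$ at every length, and a terminal descent $m$ gives an error of exact order $n^m$. Part (iii) also shows that some lower bound on $r_m$ is needed in (i).

In this notation, the earlier results for general weight and large $n$ are as follows.
\begin{enumerate}[(i)]
\item For $q=2$:
\begin{enumerate}[(a)]
\item the exact value is known for $t=2$ \cite{CY} (see also \cite{CCLW});
\item the value is $J$ when all $r_i$ vanish \cite{K1,GKLO}.
\end{enumerate}
\item For $q\ge3$:
\begin{enumerate}[(a)]
\item the exact value is known for $d=2w-1$ \cite{CDLL};
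\item the value is $(1-o(1))J$ \cite{LS,Bennett};
\item the value is $J$ when all $r_i$ vanish and either $t=2$ \cite{Chee} or $d$ is odd \cite{WLS}.
\end{enumerate}
\end{enumerate}

\subsection{Shadows and Decompositions}

For a function $f$ on $W_k$ and $j\le k$, the \emph{shadow} $\partial_jf$ is the function on $W_j$ given by $\partial_jf(S)=\sum_{U\supseteq S}f(U)$. We write $\partial f=\partial_{k-1}f$ and $|f|=\partial_0f$. For $j\le i\le k$,
\begin{equation}\label{comp}
\partial_j\partial_if=\binom{k-j}{i-j}\partial_jf .
\end{equation}
Sets and multisets of words are identified with their multiplicity functions, and a number also denotes a constant function.

For $f\ge0$ on $W_i$ with $i\ge1$, let $\Delta(f)=\max\partial f$. Then $\partial_jf=O(\Delta(f)n^{i-1-j})$ for $j<i$. Sorting the words $e'$ by $e\cap e'$ gives, for every $i$-word $e$ and fixed $k>i$,
\begin{equation}\label{count}
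\sum_{B\in W_k,\ B\supset e}\ \sum_{e'\subset B,\ e'\ne e}f(e')=O\bigl(\Delta(f)\,n^{k-i-1}\bigr).
\end{equation}

An integer function $f$ on $W_i$ is \emph{$k$-divisible} if $\binom{k-j}{i-j}$ divides all values of $\partial_jf$ for every $j\le i$. A \emph{$k$-decomposition} of $f$ is a multiset $F$ of $k$-words with $\partial_iF=f$. The first lemma is the $q$-ary form of a theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{Wilson73}.

\begin{lemma}\label{integral}
Let $0\le i<k$ and $n\ge k+i$. An integer function $f$ on $W_i$ is $k$-divisible if and only if $f=\partial_iF$ for an integer function $F$ on $W_k$.
\end{lemma}

The next lemma moves an integer function onto a thin set of words, while keeping its low shadows and the divisibility of all its shadows. It is what allows us to cross a run of zero remainders.

\begin{lemma}\label{spread}
There is a constant $\kappa$, depending only on $t$, with the following property. Let $0\le m<s\le t$, and let $X$ be an integer function on $W_s$. Then there is an integer function $X^*$ on $W_s$ such that:
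\begin{enumerate}[{\rm(a)}]
\item $\partial_jX^*=\partial_jX$ for $j\le m$;
\item for $i\le s$, any integer dividing all values of $\partial_iX$ divides all values of $\partial_iX^*$;
\item each $m$-word lies in at most $\kappa$ words on which $X^*$ is nonzero.
\end{enumerate}
\end{lemma}

Our main external tool is Keevash's theorem on labelled complexes \cite{K2}. We use it in the following form, which is derived in Appendix~\ref{app:K}. In all applications $k\le w$.

\begin{theorem}\label{K}
Fix $g$ and $1\le i<k$. There is an $h$ such that for every $\omega>0$ there is a $\zeta>0$ for which the following holds when $n$ is large. Let $G$ be a multiset of $i$-words and let $\A\subseteq W_{i+1}$. Call a word \emph{good} if its $i$-subwords are in $G$ and its $(i+1)$-subwords are in $\A$. Then $G$ has a $k$-decomposition into good words, provided that:
\begin{enumerate}[{\rm(K1)}]
\item $G$ is $k$-divisible;
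\item the good $k$-words have weights $y(B)\in[\omega n^{i-k},\omega^{-1}n^{i-k}]$ with $(1-\zeta)G\le\partial_iy\le(1+\zeta)G$;
\item for each word $U$ of weight at most $h$ and each value $a$, there are at least $\omega n$ positions $x\notin\supp U$ such that all $i$-subwords and $(i+1)$-subwords of $U\cup\{(x,a)\}$ through $(x,a)$ are in $G$ and $\A$, respectively.
\end{enumerate}
\end{theorem}

We need two more lemmas. The first decomposes nearly constant multisets, and the second replaces a sparse multiset by a set.

\begin{lemma}\label{multi}
There is an $\varepsilon>0$, depending only on $t$, with the following property. Let $0\le i<k\le t$, and let $G=\rho-\theta+E$ be a $k$-divisible function on $W_i$. Suppose that $\rho>0$ is a constant, $0\le\theta\le\varepsilon\rho$, $E\ge0$ and $\Delta(E)=O(1)$, with $E=0$ if $i=0$. Then $G$ has a $k$-decomposition.
\end{lemma}

\begin{lemma}\label{greedy}
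Let $1\le i<k$, and let $E$ be a multiset of $i$-words with $\Delta(E)=O(\log n)$.
\begin{enumerate}[{\rm(a)}]
\item There is a set $F$ of $|E|$ $k$-words with distinct supports such that $E'=\partial_iF-E$ is a set of $i$-words with distinct supports and $\Delta(E')=O(\log n)$.
\item There is a set $L$ of $i$-words with distinct supports such that $L-E$ is $k$-divisible, $|L|=O(|E|)$ and $\Delta(L)=O(\log n)$.
\end{enumerate}
\end{lemma}

The construction of our codes has two steps.
\begin{enumerate}[(A)]
\item Show that any sparse set of $t$-words with the right divisibility can be left uncovered by a code, with nothing else wasted.
\item Build such a set of the least possible size, one weight at a time, from the remainders $r_0,\dots,r_{t-1}$.
\end{enumerate}
Step (A) is in Section~\ref{sec:A} and step (B) is in Section~\ref{sec:B}. Lemmas~\ref{integral} and \ref{spread} are proved in Appendix~\ref{app:oct}, and Lemmas~\ref{multi} and \ref{greedy} in Appendix~\ref{app:lem}.

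\section{Constant-Weight Codes with a Prescribed Leave}\label{sec:A}

\noindent{\bf Definition of the hosts}.
The \emph{full host} of weight $i$ is $W_i$. For a map $\chi$ from the $i$-subsets of $[n]$ to $\mathbb Z/g\mathbb Z$, the \emph{Latin host} given by $\chi$ is the set of $i$-words $e$ whose values sum to $\chi(\supp e)$ modulo $g$. Two words of a Latin host with the same support differ in at least two positions.

For a host $\Gamma$, the shadow $\partial\Gamma$ is constant. It equals $g(n-i+1)$ in the full case and $n-i+1$ in the Latin case. Hence the size and divisibility of $\Gamma-L$ do not depend on $\chi$, for any integer function $L$.

The next proof uses the device of Wang, Li and Shi \cite{WLS}, who allow one random word on each $(i+1)$-set of positions.

\begin{lemma}\label{sep}
Let $1\le i<k$. Let $L$ be a set of $i$-words with distinct supports and $\Delta(L)\le\sqrt n$. Let $\F$ be a family of $(i+1)$-subsets of $[n]$, with each $i$-set in at most $\sqrt n$ members. Suppose that $\Gamma-L$ is $k$-divisible for some host $\Gamma$. Then there are a host $\Gamma'\supseteq L$ of the same kind and a $k$-decomposition of $\Gamma'-L$ in which the supports pairwise share at most $i$ positions and contain no member of $\F$.
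\end{lemma}

\begin{proof}
Make the following choices independently. On each $(i+1)$-set outside $\F$, choose a uniformly random word, and let $\A$ be the set of chosen words. In the Latin case, choose $\chi(T)$ uniformly for each $i$-set $T$. The exception is when $T$ supports a word of $L$; then $\chi(T)$ is the sum of the values of that word. This defines $\Gamma'\supseteq L$. Put $G=\Gamma'-L$, so that (K1) holds. Call the members of $\F$ and the supports of the words of $L$ \emph{exceptional}.

For (K2), fix an $i$-word $e$ that can belong to $G$, and condition on $e\in G$. It lies in $M=g^{k-i}\binom{n-i}{k-i}$ words of weight $k$. By the count that gives \eqref{count}, only $O(n^{-1/2}M)$ of them have a support containing an exceptional set other than $\supp e$. Each of the others is good with the same probability $\beta>0$, which depends on neither $e$ nor $n$.

For $l\ge1$, there are $O(n^l)$ random choices made on sets with $l$ positions outside $\supp e$. Each changes the number of good $k$-words through $e$ by $O(n^{k-i-l})$. By McDiarmid's inequality, this number is $(1+O(n^{-1/3}))\beta M$ with probability $1-\exp(-\Omega(n^{1/3}))$. So with high probability the constant weight $1/(\beta M)$ satisfies (K2).

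For (K3), fix $U$ and $a$. Discard the $O(\sqrt n)$ positions $x$ that form an exceptional set together with a subset of $\supp U$. The other positions outside $\supp U$ succeed independently, each with probability bounded below by a positive constant. Chernoff's inequality and a union bound give (K3).

Theorem~\ref{K} now decomposes $G$ into good words, whose supports contain no member of $\F$. If two of them shared $i+1$ positions, both would contain the unique word of $\A$ on those positions. They would then share an $i$-word, which is impossible because $G$ is a set.
\end{proof}

\noindent{\bf Construction of a CWC$(n,d,w)_q$}.
From now on, $\Gamma$ is a host of weight $t$, full if $d$ is odd and Latin if $d$ is even. In both cases $\partial\Gamma=\lambda_{t-1}$. A \emph{leave} is a set $L$ of $t$-words with distinct supports such that $\Delta(L)\le\sqrt n$ and $\Gamma-L$ is $w$-divisible.

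Given a leave, apply Lemma~\ref{sep} with $(i,k)=(t,w)$ and $\F=\emptyset$. Two words of the decomposition share at most $t$ positions and at most $t-1$ points. By \eqref{dist}, their distance is at least $2w-2t+1$. Suppose now that $d$ is even. If the two words share $t$ positions, they restrict there to different words of a Latin host, so they share at most $t-2$ points. Their distance is therefore at least $2w-2t+2$ in all cases. We have proved the following.

\begin{proposition}\label{code}
If $L$ is a leave, then $A_q(n,d,w)\ge(|\Gamma|-|L|)/\binom wt$.
\end{proposition}

\section{Exact and Nearly Exact Johnson-Type Bounds}\label{sec:B}

In this section we prove parts (i) and (ii) of Theorem~\ref{main}. It is useful to allow larger remainders. A \emph{profile} is any sequence of integers $J_0,\dots,J_{t-1},J_t=1$ for which the numbers $r_i$ in \eqref{rem} are nonnegative and $O(1)$. Descents are defined as before. The sequence that defines $J$ is the \emph{Johnson profile}.

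\vspace{2mm}
\noindent{\bf Definition of a chain}.
A \emph{chain of height $k\le t$} for a profile is a sequence of integer functions $\delta_i$ on $W_i$, $0\le i\le k$, such that $\delta_0=0$ and
\begin{equation}\label{chain}
\partial\delta_{i+1}=r_i+(w-i)\delta_i\qquad(i<k).
\end{equation}
Put $c_i=J_i-\delta_i$ for $i<t$, and $c_t=\Gamma-\delta_t$. We intend $c_i(S)$ to be the number of codewords through $S$. By \eqref{rem}, condition \eqref{chain} is equivalent to $\partial c_{i+1}=(w-i)c_i$. Hence $\partial_jc_k=\binom{w-j}{k-j}c_j$ for $j\le k$. This has two consequences.

\begin{lemma}\label{signed}
Every chain extends to a chain of height $t$, possibly with negative values. For a chain of height $t$, the function $\Gamma-\delta_t$ is $w$-divisible and $|\Gamma|-|\delta_t|=\binom wtJ_0$.
\end{lemma}

\begin{proof}
The function $c_k$ is $w$-divisible, so $c_k=\partial_k\Psi$ for an integer function $\Psi$ on $W_w$, by Lemma~\ref{integral}. Put $c_i=\partial_i\Psi$ for $k<i\le t$. The second claim is the identity above with $k=t$.
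\end{proof}

If a chain is nonnegative, then induction on \eqref{chain} shows that all values of $\delta_i$ and $\partial\delta_i$ are $O(1)$. Summing \eqref{chain} gives
\begin{equation}\label{sum}
(i+1)|\delta_{i+1}|=r_i|W_i|+(w-i)|\delta_i|.
\end{equation}

\noindent{\bf Construction of a nonnegative chain}.
Let $C_t=\max\{t,\lceil t!\,\kappa/\varepsilon\rceil\}$, with $\kappa$ and $\varepsilon$ from Lemmas~\ref{spread} and \ref{multi}.

\begin{proposition}\label{nonneg}
If every descent $m$ of a profile has $r_m\ge C_t$, then the profile has a nonnegative chain of height $t$.
\end{proposition}

\begin{proof}
Take $\delta_i=0$ up to and including the first index with a nonzero remainder, or up to $t$ if there is none. Now suppose that we have a nonnegative chain of height $m<t$ with $r_m>0$. Let $s$ be the next index with $r_s>0$, or $s=t$ if there is none. It suffices to extend the chain nonnegatively to height $s$. Put
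\[
\ell=s-m,\qquad N=r_m+(w-m)\delta_m,\qquad P=\prod_{m<i<s}(w-i).
\]
We have $r_i=0$ for $m<i<s$. So by \eqref{comp}, extensions to height $s$ correspond to integer functions $X=\delta_s$ on $W_s$ with
\begin{equation}\label{ext}
\binom{w-i}{s-i}\ \Big|\ \partial_iX\quad(m<i<s),\qquad \ell!\,\partial_mX=PN.
\end{equation}
The other terms are $\delta_i=\partial_iX/\binom{w-i}{s-i}$. We need a nonnegative solution of \eqref{ext}.

Lemma~\ref{signed} gives a solution $X$, and the function $X^*$ from Lemma~\ref{spread} is again a solution. Let $X'$ be $X^*$ with each value reduced modulo $P$ into $[0,P)$. Every binomial coefficient in \eqref{ext} divides $P$, so $X'$ satisfies the divisibility conditions in \eqref{ext}. The function
\[
G=\partial_m\frac{X^*-X'}{P}=\frac{r_m}{\ell!}-\frac{\partial_mX'}{P}+\frac{(w-m)\delta_m}{\ell!}
\]
is the shadow of an integer function on $W_s$, so it is $s$-divisible.

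Put $\rho=r_m/\ell!$ and $\theta=\partial_mX'/P$. If $\ell=1$, then $P=1$ and $\theta=0$. If $\ell\ge2$, then $m$ is a descent, and Lemma~\ref{spread}(c) gives $0\le\theta\le\kappa\le\varepsilon\rho$. In both cases Lemma~\ref{multi} gives an $s$-decomposition $F$ of $G$. Then $X'+PF$ is a nonnegative solution of \eqref{ext}.
\end{proof}

The last term of this chain may have repeated words or repeated supports. We now turn it into a leave.

\subsection{When $r_{t-1}>0$}

Here nothing is lost.

\begin{proposition}\label{top}
If a profile with $r_{t-1}>0$ has a nonnegative chain of height $t-1$, then $A_q(n,d,w)\ge J_0$.
\end{proposition}

\begin{proof}
Put $r=r_{t-1}$, $E=(w-t+1)\delta_{t-1}$ and $N=r+E$. By Lemma~\ref{signed}, $N$ is the shadow of an integer function on $W_t$, so it is $t$-divisible. We find a $t$-decomposition of $N$ whose words have distinct supports.

First apply Lemma~\ref{spread} to the constant function $X=1$ on $W_{t-1}$, with $m=t-2$. Reduce the values of $X^*$ modulo $t!$. This gives a multiset $Z$ with $\Delta(Z)=O(1)$ such that $1-Z$ is $t$-divisible. By Lemma~\ref{greedy}(b), there is a set $L_0$ of $(t-1)$-words with distinct supports such that $\Delta(L_0)=O(\log n)$ and $1-L_0$ is $t$-divisible.

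Next apply Lemma~\ref{greedy}(a) to $E+(r-1)L_0$, with $k=t$. We get a set $F$ of $t$-words and a set $L_1=\partial F-E-(r-1)L_0$, and
\[
N-\partial F=(r-1)(1-L_0)+(1-L_1).
\]
It follows that $1-L_1$ is $t$-divisible too. Decompose the $r$ sets on the right one after another by Lemma~\ref{sep}, using the full host. Each time, let $\F$ consist of the supports of all $t$-words chosen so far, including those of $F$. This is permitted because the shadow of these words is at most $N=O(1)$.

Altogether we obtain a set $\delta_t$ of $t$-words with distinct supports and $\partial\delta_t=N$. It extends the chain, so it is a leave by Lemma~\ref{signed}. Proposition~\ref{code} gives a code of size $J_0$.
\end{proof}

\subsection{When $r_{t-1}=0$}

\begin{proposition}\label{terminal}
Suppose that a profile has a nonnegative chain of height $t$, and that $m$ is the largest index with $r_m>0$. Then $A_q(n,d,w)\ge J_0-O(n^m)$.
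\end{proposition}

\begin{proof}
By \eqref{sum}, $|\delta_t|=O(n^m)$. Apply Lemma~\ref{greedy}(b) to $\delta_t$ with $k=w$. By Lemma~\ref{signed} the resulting set $L$ is a leave, and $|L|=O(n^m)$. Now use Proposition~\ref{code}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
Suppose that the Johnson profile has no critical descent. If all remainders vanish, the empty set is a leave and gives a code of size $J$. Otherwise $r_{t-1}>0$, since there is no terminal descent, and Propositions~\ref{nonneg} and \ref{top} apply. With Lemma~\ref{johnson}, this proves (i).

Now let $m$ be the largest critical descent. Define a new profile by
\[
J'_i=J_i\quad(i>m),\qquad J'_i=\floor{\frac{\lambda_iJ'_{i+1}-C_t}{w-i}}\quad(i\le m).
\]
Its remainders lie in $[C_t,C_t+w)$ for $i\le m$ and are unchanged for $i>m$. So Proposition~\ref{nonneg} applies to it. By downward induction, $J_i-J'_i=O(n^{m-i})$ for $i\le m$. If $r_{t-1}>0$, use Proposition~\ref{top}. Otherwise $m$ is the terminal descent, and we use Proposition~\ref{terminal}. In both cases $A_q(n,d,w)\ge J-O(n^m)$.
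\end{proof}

\section{Lengths at Which the Johnson-Type Bound Is Not Attained}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
We use the Johnson profile. Let $\C$ be a CWC$(n,d,w)_q$. For an $i$-word $S$ with $i<t$, let $\eta_i(S)$ be $J_i$ minus the number of codewords through $S$. Then $\eta_i\ge0$, $\eta_0=J-|\C|$, and
\begin{equation}\label{eta}
\partial\eta_{i+1}=r_i+(w-i)\eta_i\qquad(i\le t-2).
\end{equation}
Summing as in \eqref{sum} gives $\eta_0=|\eta_m|/\binom wm-O(n^{m-1})$, with no error term when $m=0$. So it suffices to show that $\eta_m(S)\ge1$ for every $m$-word $S$.

Suppose that $\eta_m(S)=0$. Let $D$ be the set of points $p$ with $\eta_{m+1}(S\cup\{p\})>0$. By \eqref{eta}, $1\le|D|\le r_m$. Put $s'=\min\{s,t-1\}$. For $m<i<s'$ we have $r_i=0$, so $\eta_i$ is positive at a word exactly when $\eta_{i+1}$ is positive at some word containing it. Going up, we find an $s'$-word $U\supset S$ with $\eta_{s'}(U)>0$. Going down, we see that
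\begin{equation}\label{down}
U'\setminus S\subseteq D\quad\text{for every $s'$-word $U'\supset S$ with }\eta_{s'}(U')>0.
\end{equation}
If the descent is not terminal, this gives $r_m\ge s-m$, a contradiction.

Let the descent be terminal, so that $s'=t-1$ and $r_{t-1}=0$. Fix a point $z\in U\setminus S$. We show that $D$ has at least $w-t+1$ points outside $U$. Then $|D|\ge(t-1-m)+(w-t+1)=w-m>r_m$, again a contradiction.

Suppose that $d$ is odd. Call a point $p$ \emph{free} for a $(t-1)$-word $V$ if $V\cup\{p\}$ is a $t$-word lying in no codeword. As in Lemma~\ref{johnson}, $V$ has exactly $(w-t+1)\eta_{t-1}(V)$ free points. If $p$ is free for $U$, then $z$ is free for $(U\setminus\{z\})\cup\{p\}$. So $p\in D$ by \eqref{down}.

Suppose that $d$ is even. Call a position $y\notin\supp V$ \emph{free} for $V$ if no codeword through $V$ has $y$ in its support. There are exactly $(w-t+1)\eta_{t-1}(V)$ free positions. Let $y$ be free for $U$, and put $T=\supp U\cup\{y\}$. Consider the codewords through $S$ whose supports contain $T$. By \eqref{dist}, no two of them agree on $T\setminus\{y\}$. None contains $U$, so there are fewer than $g^{t-1-m}$ of them. Let $x$ be the position of $z$. Then some word $U'\supset S$ with support $T\setminus\{x\}$ lies in none of these codewords, so $x$ is free for $U'$. By \eqref{down}, $D$ has a point in position $y$.
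\end{proof}

\begin{example}
Let $n=t-1+(w-t+1)z$ with $z\equiv-1\pmod{w-t+2}$. Then $r_{t-1}=0$. Modulo $w-t+2$, the remainder $r_{t-2}$ is $-2g$ for even $d$ and $-2g^2$ for odd $d$. If $w-t+2$ does not divide $2g^2$, then $J-A_q(n,d,w)=\Theta(n^{t-2})$ at these lengths. So the exponent $t-2$ is best possible, and the conjecture of \cite{Chee} does not extend to any $t\ge3$.
\end{example}

\section{Exact Sizes of $q$-ary Constant-Weight Codes}

A descent at $0$ with end $2$ can be handled directly. Suppose that a profile has $r_0\ge2$ and $r_1=0$. Let $\delta_1$ be a set of $r_0$ points in distinct positions. By Lemma~\ref{signed} and \eqref{sum}, $(w-1)r_0$ is even. So these points carry a loopless $(w-1)$-regular multigraph $\delta_2$, which can be taken simple if $r_0\ge w$. Then
\begin{equation}\label{reg}
(0,\delta_1,\delta_2)\text{ is a nonnegative chain of height }2.
\end{equation}

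\subsection{When Distance $d=2w-2$ or $d=2w-3$}

Here $t=2$. The only possible descent has $r_0>0=r_1$, and it is terminal. If it occurs, then $A_q(n,d,w)\le J-1$ by Theorem~\ref{main}(iii). Replace $J_0$ by $J-1$, so that $r_0$ increases by $w$. The simple graph $\delta_2$ in \eqref{reg} is then a leave, and it gives a code of size $J-1$. We obtain the following, which contains the constant-weight part of the conjecture in \cite{Chee}.

\begin{proposition}\label{t2}
Fix $q\ge2$, $w\ge3$ and $d\in\{2w-2,2w-3\}$. Put $\lambda=n-1$ if $d=2w-2$, and $\lambda=(q-1)(n-1)$ if $d=2w-3$. For all sufficiently large $n$,
\[
A_q(n,d,w)=\floor{\frac{(q-1)n}{w}\floor{\frac{\lambda}{w-1}}}-\xi,
\]
where $\xi=1$ if $w-1$ divides $\lambda$ but $w(w-1)$ does not divide $(q-1)n\lambda$, and $\xi=0$ otherwise.
\end{proposition}

\subsection{When Distance $d=2w-4$ or $d=2w-5$}

Here $t=3$, and the only possible non-terminal descent has $r_0>0=r_1$ and $r_2>0$. If $r_0\ge2$, then \eqref{reg} and Proposition~\ref{top} give a code of size $J$. If $r_0=1$, then $J$ is not attained, by Theorem~\ref{main}(iii), and the same construction with $J_0=J-1$ gives a code of size $J-1$. Theorem~\ref{main} covers the other cases.

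\begin{proposition}\label{t3}
Fix $q\ge2$, $w\ge4$ and $d\in\{2w-4,2w-5\}$. For all sufficiently large $n$,
\[
J-A_q(n,d,w)=\begin{cases}
\Theta(n),&\text{if }r_2=0<r_1,\\
\Theta(1),&\text{if }r_2=r_1=0<r_0,\\
1,&\text{if }r_2>0,\ r_1=0,\ r_0=1,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{example}
Let $(q,d,w)=(3,4,4)$ and let $n$ be odd. Then $r_2=1$ and $r_0$ is even. Hence $A_3(n,4,4)=\floor{\frac n2\floor{\frac{(n-1)(n-3)}3}}$ for all large odd $n$.
\end{example}

\subsection{When the Distance Is Arbitrary}

We show that small nonzero remainders are rare. We use Konyagin's theorem \cite{Kon}. It states that an integer polynomial of degree $k\ge2$, whose coefficients have greatest common divisor coprime to $M$, has at most $C(k)M^{1-1/k}$ roots modulo $M$, where $C(k)$ depends only on $k$.

Put $Q_i=\prod_{i\le l<t}(w-l)$. Fix $m\le t-2$, and let $n=n_0+Q_{m+1}z$. Downward induction on $i>m$ shows that $r_i$ does not depend on $z$, and that $J_i$ is an integer polynomial in $z$ whose nonconstant coefficients are multiples of $Q_{m+1}/Q_i$. So $r_m$ is the residue modulo $w-m$ of the integer polynomial $\lambda_mJ_{m+1}$. This polynomial has degree $t-m$, and its leading coefficient divides $(gQ_{m+1})^t$. Also, $\gcd(Q_{m+1},w-m)$ divides $t!$.

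The remainder $r_m$ is a multiple of $\gcd(g,w-m)$. If this divisor is at least $C_t$, then $0<r_m<C_t$ never occurs. Otherwise, the leading coefficient and $w-m$ have greatest common divisor $O_t(1)$. We cancel common factors and apply Konyagin's theorem: each value of $r_m$ occurs for a proportion $O_t(w^{-1/t})$ of the $z$. With Theorem~\ref{main}, this gives the following.

\begin{proposition}\label{density}
Fix $q,d,w$. There is a periodic set of lengths of density $1-O_t(w^{-1/t})$ on which the following holds for large $n$. If $r_{t-1}>0$ or all remainders vanish, then $A_q(n,d,w)=J$. Otherwise $J-A_q(n,d,w)=\Theta(n^m)$, where $m$ is the largest index with $r_m>0$.
\end{proposition}

If $d$ is even, or if $q-1$ is coprime to $w-t+1$, then $r_{t-1}=0$ for just one residue class of $n$ modulo $w-t+1$. In these cases $A_q(n,d,w)=J$ for a proportion $1-O_t(w^{-1/t})$ of all lengths, uniformly in $q$.

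\section{Conclusion}

We have shown that the Johnson-type bound for $q$-ary constant-weight codes is attained at every large length without a critical descent, and that it is always within $O(n^{t-2})$ of the truth.

This falls short of a formula for all large lengths when $t\ge3$. For a terminal descent we know the order of the error but not its value. For $t\ge4$, a non-terminal descent with $s-m\le r_m<C_t$ can leave open whether the bound is attained. The following would be a natural complete answer.

\vspace{2mm}
\noindent{\bf Question.} Fix $q,d,w$. Is there a modulus such that, on each residue class, $A_q(n,d,w)$ is a polynomial in $n$ for all large $n$?

\appendices

\section{On Octahedra and the Proofs of Lemmas \ref{integral} and \ref{spread}}\label{app:oct}

Octahedra, ballot sets and diagonal forms of inclusion matrices are classical tools \cite{GJ,Frankl,Wilson90}. What we need in addition is a diagonalizing basis that is spread evenly over the words.

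Let $f$ and $f'$ be functions on words that involve disjoint sets of positions. Their product $f*f'$ takes the value $f(U)f'(U')$ on $U\cup U'$. With the convention that $\partial=0$ on $W_0$, we have $\partial(f*f')=\partial f*f'+f*\partial f'$. A \emph{$j$-octahedron} is a product $O=(p_1-p'_1)*\dots*(p_j-p'_j)$ of differences of points, where different factors use different positions. For $j=0$ it is the empty word. Since $\partial O=0$,
\begin{equation}\label{oct}
\partial_i(O*f)=O*\partial_{i-j}f\quad(i\ge j),\qquad\partial_i(O*f)=0\quad(i<j).
\end{equation}

\begin{lemma}\label{basis}
Let $n\ge2j$. The integer functions $f$ on $W_j$ with $\partial f=0$ have a $\mathbb Z$-basis $\OO_j$ of octahedra. Each member is determined by its \emph{leading word} $\{p_1,\dots,p_j\}$. The points $p_\nu$ and $p'_\nu$ differ by at most $2j$ in position and by at most $1$ in value.
\end{lemma}

\begin{proof}
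In position $x$, change basis to $(x,1)$ and the differences $(x,a)-(x,a-1)$ for $a\ge2$. The operator $\partial$ annihilates these differences. So the kernel is a direct sum, with one summand for each product of differences on a set $I$ of at most $j$ positions. That summand is the product multiplied by the kernel of $\partial$ on the $l$-subsets of $V=[n]\setminus I$, where $l=j-|I|$ and all values are $1$.

By Gottlieb's theorem \cite{Got}, inclusion matrices have full rank, so this last kernel has rank $\binom{|V|}l-\binom{|V|}{l-1}$. This is the number of \emph{ballot sets}: sets $\{x_1<\dots<x_l\}\subseteq V$ in which each $x_\nu$ is at least the $2\nu$-th element of $V$. Given a ballot set, choose $x'_1,\dots,x'_l$ in turn. Let $x'_\nu$ be the largest element of $V$ below $x_\nu$ that is neither in the ballot set nor already chosen. It exists, and $x_\nu-x'_\nu\le2j$.

The product of the differences $(x_\nu,1)-(x'_\nu,1)$ is the ballot set plus a combination of sets with smaller sum. These products therefore form a unitriangular system of the right rank in the kernel, and hence a $\mathbb Z$-basis.
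\end{proof}

\begin{proof}[Proof of Lemma~\ref{integral}]
Shadows of integer functions on $W_k$ are $k$-divisible by \eqref{comp}. Conversely, let $f$ be $k$-divisible. We make $\partial_jf$ vanish for $j=0,\dots,i$ in turn. Suppose that the lower shadows vanish. Then $\partial_jf/\binom{k-j}{i-j}$ is an integer function in the kernel of $\partial$, so it equals $\sum_{O\in\OO_j}\alpha_OO$ with integers $\alpha_O$. For each $O$, choose a $(k-j)$-word $Y$ on positions not used by $O$, and subtract $\alpha_O\partial_i(O*Y)$ from $f$. By \eqref{comp} and \eqref{oct}, the new $f$ is $k$-divisible and $\partial_jf=0$. At the end, $f=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spread}]
We first find integer functions $b_0=1,b_1,\dots,b_t$ on the subsets of a $2t$-set, with $b_i$ defined on $i$-subsets and
\[
\partial_lb_i=\binom il b_l\qquad(l\le i).
\]
Given $b_{i-1}$, the function $ib_{i-1}$ is $i$-divisible, because $i\binom{i-1}l=(i-l)\binom il$. Lemma~\ref{integral} with $g=1$ gives $b_i$ with $\partial b_i=ib_{i-1}$, and the identity follows from \eqref{comp}.

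For each $O\in\OO_j$ with $j\le t$, we choose below a $2t$-word $Y_O$ on positions not used by $O$. Copy $b_0,\dots,b_t$ onto the subwords of $Y_O$, and put $O^{(i)}=O*b_{i-j}$ for $j\le i\le t$. By \eqref{oct},
\begin{equation}\label{diag}
\partial_lO^{(i)}=\binom{i-j}{l-j}O^{(l)}\quad(j\le l\le i),\qquad\partial_lO^{(i)}=0\quad(l<j).
\end{equation}
In particular, $\partial_jO^{(i)}=O$.

The functions $O^{(i)}$, for $O\in\OO_j$ and $j\le i$, form a $\mathbb Z$-basis of the integer functions on $W_i$. They span, because we can clear the shadows $\partial_0,\dots,\partial_i$ in turn as in the previous proof. They are independent, as we see by applying $\partial_j$ to a relation, with $j$ the least index that occurs in it.

Expand $X$ in this basis, and obtain $X^*$ by deleting the terms with $j>m$. By \eqref{diag}, $\partial_iX^*$ is obtained from $\partial_iX$ by deleting the terms with $j>m$. This proves (a). It also proves (b), because an integer divides all values of a function exactly when it divides all its coordinates in a $\mathbb Z$-basis.

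It remains to choose the $Y_O$ so that (c) holds. Identify the points with distinct elements of a field $\mathbb F$ of prime order between $gn$ and $2gn$. Split $[n]$ into nearly equal intervals $I_1,\dots,I_{4t}$, and fix maps $\sigma_l:\mathbb F\to I_l\times[g]$ whose fibers have size $O_t(1)$. For $O\in\OO_j$, let $\pi_O$ be the polynomial over $\mathbb F$ of degree less than $j$ with $\pi_O(-\nu)=p_\nu$ for $1\le\nu\le j$. Take $2t$ indices $l$ for which $O$ uses no position in $I_l$, and let $Y_O$ consist of the corresponding points $\sigma_l(\pi_O(l))$.

Let $j\le m$, and suppose that an $m$-word $S$ lies in a word on which $O^{(s)}$ is nonzero. Each point of $S$ is some $p_\nu$, $p'_\nu$ or $\sigma_l(\pi_O(l))$, and each $\nu$ or $l$ occurs at most once. There are $O_t(1)$ ways to assign these roles. Given the roles, $S$ determines the values of $\pi_O$ at $m\ge j$ distinct arguments, up to $O_t(1)$ choices. These values determine $\pi_O$, and hence $O$. Each $O^{(s)}$ is nonzero on at most $2^{3t}$ words, so (c) follows.
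\end{proof}

\section{On Labelled Complexes and the Proof of Theorem \ref{K}}\label{app:K}

We first state the case of Keevash's results that we need. Let $R$ be a finite set, $\Sigma$ a group of permutations of $R$, and $1\le i<|R|$. An \emph{$R$-complex} is a set of injections, each defined on a subset of $R$, that is closed under restriction. An $R$-complex $\Phi$ with vertex set $[n]$ is \emph{adapted} if it is closed under composition on the right with restrictions of members of $\Sigma$. The orbits of its maps with domains of size $i$ are called \emph{edges}.

Let $\HH$ be a family of $i$-uniform hypergraphs on $R$. For $H\in\HH$ and $\phi\in\Phi$ with domain $R$, the \emph{molecule} $\phi(H)$ is the sum of the edges containing the maps $\phi|_B$, $B\in H$. Let $G$ be a multiset of edges.

An \emph{extension of rank $h$} consists of three things:
\begin{itemize}
\item an $R$-complex $K$ of maps $\tau$ with $\tau(b)\in\{b\}\times[h]$ for all $b$ in the domain;
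\item a subset $V_0$ of its vertex set $V$;
\item an injection $\phi:V_0\to[n]$ with $\phi\circ\tau\in\Phi$ for all $\tau\in K$ with image in $V_0$.
\end{itemize}
A \emph{completion} is an injection $\phi^*:V\to[n]$ that extends $\phi$ and has $\phi^*\circ\tau\in\Phi$ for all $\tau\in K$. It is a \emph{$G$-completion} if, moreover, the edge of $\phi^*\circ\tau$ is in $G$ whenever $\tau$ has a domain of size $i$ and an image not contained in $V_0$.

\begin{theorem}[Keevash {\cite[Theorem 3.1 and Lemma 5.19]{K2}}]\label{K2}
Given $R$ and $i$, there is an $h_0$ such that for every $\omega>0$ there is a $\zeta>0$ for which the following holds when $n$ is large. If $\Phi$ is adapted, then $G$ is a sum of molecules provided that:
\begin{enumerate}[{\rm(a)}]
\item $G$ is an integer combination of molecules;
\item the pairs $(H,\phi)$ with $\phi(H)\le G$ have weights in $[\omega n^{i-|R|},\omega^{-1}n^{i-|R|}]$ for which the weighted sum of their molecules lies between $(1-\zeta)G$ and $(1+\zeta)G$;
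\item every extension of rank $h_0$ has at least $\omega n^{|V\setminus V_0|}$ $G$-completions.
\end{enumerate}
Moreover, among adapted complexes in which every extension of rank $h_0$ has at least $\omega n^{|V\setminus V_0|}$ completions, the integer span of the molecules depends only on the maps with domains of size at most $i$.
\end{theorem}

In the notation of \cite{K2}, we take one copy of $\Sigma^{\le}$ for each $H\in\HH$, and $\gamma$ is the indicator of the maps whose image is in $H$. The atoms are the indicators of the orbits, so $\gamma$ is elementary. The last assertion holds because Lemma 5.19 of \cite{K2} identifies the span with the lattice $\mathcal L_\gamma(\Phi)$, whose definition involves only those maps. The encoding of words below is the one used in \cite{WLS}.

\begin{proof}[Proof of Theorem~\ref{K}]
Let $R=[k]\times[g]$, let $\Sigma$ consist of the permutations that preserve the second coordinate, and put $h=|R|h_0$. The \emph{word} of an injection $\psi$ from a subset of $R$ to $[n]$ is the set of points $(\psi(j,a),a)$. Every word of weight at most $k$ arises in this way. Two injections have the same word exactly when they lie in the same orbit.

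Let $\Phi$ consist of the injections whose words have all their $(i+1)$-subwords in $\A$. It is an adapted complex, and its edges are the $i$-words. Let $\HH$ consist of the complete $i$-uniform hypergraphs $H_I$ on the $k$-subsets $I$ of $R$. Then $\phi(H_I)=\partial_iB$, where $B$ is the word of $\phi|_I$. Also, $\phi(H_I)\le G$ exactly when $B$ is good. We verify (a)--(c), with a smaller constant in place of $\omega$.

For (c), give each vertex in $\{(j,a)\}\times[h_0]$ the value $a$. Embed the vertices of $V\setminus V_0$ one at a time by (K3), with $U$ the word formed by the vertices already embedded. This gives at least $(\omega n)^{|V\setminus V_0|}$ $G$-completions.

For (b), the same argument shows that each good $k$-word $B$ arises from $\Theta(n^{|R|-k})$ pairs $(H_I,\phi)$. Divide $y(B)$ equally among them, and use (K2).

For (a), Lemma~\ref{integral} and (K1) show that $G$ is an integer combination of molecules of the complex of all injections. That complex has the same maps as $\Phi$ on domains of size at most $i$. The last assertion of Theorem~\ref{K2} therefore gives (a).

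So $G$ is a sum of molecules. Their words are good and form the required decomposition.
\end{proof}

\section{On Sparse Corrections and the Proofs of Lemmas \ref{multi} and \ref{greedy}}\label{app:lem}

The first proof corrects weights by local solutions, as in the Boost Lemma of \cite{GKLO}. The double covering in the second is the idea behind the fake edges of \cite{DP}.

\begin{proof}[Proof of Lemma~\ref{multi}]
The case $i=0$ is trivial, so let $i\ge1$. Apply Theorem~\ref{K} with $\A=W_{i+1}$. Taking $\varepsilon\le1/2$ makes $G$ positive everywhere, so only (K2) needs proof. Put $M=g^{k-i}\binom{n-i}{k-i}$.

Let $U$ be a $(k+i)$-word and $e\subset U$ an $i$-word. The inclusion matrix of the $i$-subsets and $k$-subsets of $U$ is invertible \cite{Got}. So there is a function on the $k$-subwords of $U$, with values $O_t(1)$, whose $i$-shadow is the indicator of $e$. Let $z_e$ be the average of these functions over all $U\supset e$. For every $k$-word $B$,
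\[
\sum_e|z_e(B)|\le O_t(1)\,\frac{\binom{k+i}i\,g^i\binom{n-k}i}{g^k\binom{n-i}k}=\frac{O_t(1)}M .
\]
Choose $\varepsilon$ so that $\varepsilon\sum_e|z_e(B)|\le1/(2M)$ for all $i<k\le t$. Put
\[
y(B)=\frac\rho M-\sum_e\theta(e)z_e(B)+\frac1M\sum_{e\subset B}E(e).
\]
Then $\rho/(2M)\le y(B)=O(1/M)$. By \eqref{count}, $\partial_iy=G+O(1/n)$. This proves (K2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{greedy}]
(a) Take the members $e$ of $E$ in turn, with multiplicity, and choose a $k$-word $B_e\supset e$ for each. Call the other $i$-subwords of $B_e$ \emph{new}. An $i$-set is \emph{used} if it supports a member of $E$ or an earlier new word. Choose $B_e$ uniformly among the words for which no new word has a used support. Stop if some $(i-1)$-set lies in more than $\sqrt n$ used sets.

Until the process stops, \eqref{count} shows that at least half of the $k$-words through $e$ are available. Fix an $(i-1)$-set $T$. Whatever the earlier choices, the probability that $T\subseteq\supp B_e$ is $O(n^{-|T\setminus\supp e|})$. These bounds sum over $e$ to $O(\Delta(E))=O(\log n)$. By Chernoff's inequality for dominated indicators and a union bound, with high probability every $T$ lies in $O(\log n)$ of the supports of the $B_e$. In that event the process does not stop.

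The new words form the required set $E'$. Each $B_e$ has a new word, whose support is that of no member of $E$ and of no other new word. So the $B_e$ have distinct supports, and they form $F$.

(b) Apply (a) to $E$ to obtain $F_1$ and $E'$. Then apply it to $E'$ to obtain $F_2$ and $L$. We have $L-E=\partial_i(F_2-F_1)$ and $|L|=\bigl(\binom ki-1\bigr)^2|E|$.
\end{proof}

\end{document}
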